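# Birkhoff's arithmetic of finite posets can be linearly ordered

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a linear order on the isomorphism types of finite nonempty posets for which sum, product and exponentiation are strictly increasing in each argument. The only exception, which is unavoidable, is the exponent of an antichain. This yields a general cancellation law for expressions in the three operations, with arbitrary finite posets as parameters. In particular, every exponential term is reconstructing, which answers a question of Farley and Grätzer.

## 1. Introduction

All posets are finite and nonempty. Birkhoff's arithmetic [1] has three operations: the disjoint sum $X+Y$, the direct product $X\times Y$, and the power $X^Y$, the set of order-preserving maps $Y\to X$ ordered pointwise. On antichains it is the arithmetic of the positive integers. A central problem is to decide for which expressions $t$ the *cancellation law*
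$$t(A)\cong t(B)\ \Longrightarrow\ A\cong B$$
holds.

**Previous results.** The law is known for the following expressions.

- $x\times C$, by Lovász [9].
- $C^x$, where $C$ is not an antichain, by Duffus [2].
- $x^C$, by McKenzie [10, 11], settling a 1942 conjecture of Birkhoff.
- $x^x$, by Farley and Grätzer [5], after the connected cases in [3, 4]. See also [7].

Farley and Grätzer also treat some infinite families of *exponential terms*, that is, terms built from $x$ by exponentiation alone. They ask whether the law holds for every exponential term [5, §8.1].

The strongest previous results on this question are in Grätzer's monograph [6]. It proves the law for exponential terms with at most twelve occurrences of $x$, and for some further families. It also constructs an order that makes exponentiation monotone when all components of the base are contractible. This gives the law for all exponential terms on that class of posets.

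**New results.** We prove monotonicity for all posets.

**Theorem 1.** *There is a linear order $\prec$ on the isomorphism types of posets such that $A\prec B$ implies, for every poset $C$,*
$$A+C\prec B+C,\qquad A\times C\prec B\times C,\qquad A^C\prec B^C,$$
*and, if $C$ is not an antichain,*
$$C^A\prec C^B.$$
*The antichains, ordered by size, form an initial segment.*

**Theorem 2.** *Let $t$ be a term containing $x$, built from $x$ and any fixed posets by sums, products and powers. Suppose that $t$ has no subterm $u^v$ in which $v$ contains $x$, while $u$ is free of $x$ and evaluates to an antichain. Then $A\prec B$ implies $t(A)\prec t(B)$. In particular,*
$$t(A)\cong t(B)\ \Longrightarrow\ A\cong B.$$

The hypothesis cannot be dropped: if $C$ is an antichain, $C^A$ depends only on the number of components of $A$. The hypothesis is vacuous for terms without parameters, so Theorem 2 answers the question of Farley and Grätzer. It includes all the cancellation laws above, and it also covers terms such as $x^{x+C}+D^{x^x}\times x$, where $D$ is not an antichain.

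**Method.** For connected $X$ and $K$, let $X^{(K)}$ be the component of $X^K$ containing the constant maps. McKenzie's structure theory describes this component. The difficulty lies in the other components, which are absent when $X$ is contractible.

Those components have smaller height, and earlier proofs rely on this. But the order in Theorem 1 cannot refine height. Indeed, let $\mathbf 2$ be the two-element chain and $A$ the three-element antichain. Then $A$ has smaller height than $\mathbf 2$, while $\mathbf 2^A$ has greater height than $\mathbf 2^{\mathbf 2}$.

We replace height by a weighted height, in which each covering pair has a recursively defined weight (§5). The construction rests on a structure theorem for intervals in powers (§§3–4). Ties are broken by homomorphism counts (§6).

## 2. Preliminaries

Let $\mathcal K$ be the set of isomorphism types of connected posets, and let $\mathbf 1$ be the one-element poset. A *prime* is a connected, directly indecomposable poset with more than one element. We write $\hom(U,X)$ for the number of order-preserving maps $U\to X$. We use three published results.

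**(L)** (Lovász [9].) If $\hom(U,X)=\hom(U,X')$ for all posets $U$, then $X\cong X'$.

**(H)** (Hashimoto [8].) Every connected poset is a product of primes, unique up to isomorphism and permutation.

**(M)** (McKenzie [10, 11]; see [4] and [5, §2] for this form.) For connected posets,
$$(X\times X')^{(K)}\cong X^{(K)}\times X'^{(K)},\qquad (X^{(K)})^{(K')}\cong X^{(K\times K')}.$$
Moreover, there is a set $\mathcal E$ of primes such that $(E,K)\mapsto E^{(K)}$ is a bijection from $\mathcal E\times\mathcal K$ onto the isomorphism types of primes.

In particular, if $L$ is a bounded prime and $K$ is connected, then $L^K=L^{(K)}$ is prime.

For a linearly ordered set $W$, let $\mathbb N[W]$ be the additive monoid of finite multisets in $W$. We compare two multisets at the greatest element where their multiplicities differ. This *multiset order* is linear. It is strictly preserved by adding a multiset, and by applying a strictly increasing map to all elements.

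An *edge* of a poset is a covering pair $a\lessdot b$, also regarded as a two-element interval. If $a\lessdot b\lessdot d$ and $a\lessdot c\lessdot d$ with $b\ne c$, the edges $[a,b]$ and $[c,d]$ are *opposite sides of a square*. *Parallelism* is the equivalence relation that this generates. A *saturated chain* is a chain whose consecutive elements form edges. The bounds of a bounded poset are denoted by $0$ and $1$.

## 3. Coordinates on bounded posets

A *coordinate system* on a bounded poset $I$ is a list of order-preserving surjections $\alpha_i:I\to I_i$, $1\le i\le m$, that jointly give an order-embedding $I\subseteq I_1\times\dots\times I_m$ with the following property:
$$x\le x'\text{ in }I,\quad x_i\le z\le x_i'\text{ in }I_i\quad\Longrightarrow\quad (x_1,\dots,x_{i-1},z,x'_{i+1},\dots,x'_m)\in I. \tag{1}$$
A *coordinate* of $I$ is a member of some coordinate system. The following constructions are immediate from the definition.

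- The projections of a direct product of bounded posets form a coordinate system.
- For an interval $[f,g]$ of $X^Y$, the evaluations $[f,g]\to[f(y),g(y)]$, listed along a linear extension of $Y$, form a coordinate system.
- A coordinate system restricts to any subinterval $[x,x']$, with ranges $[x_i,x_i']$.
- A system can be *refined*: replace $\alpha_i$ by its composites with the members of a coordinate system on $I_i$.

A subinterval $S$ *lies in* the coordinate $\alpha_i$ if the other coordinates are constant on $S$. By (1), $\alpha_i$ then maps $S$ isomorphically onto an interval of $I_i$. We say that $S$ *fills* $\alpha_i$ if $\alpha_i$ maps $S$ isomorphically onto $I_i$. Every coordinate is filled by some subinterval, namely $\{(0,\dots,0,z,1,\dots,1):z\in I_i\}$.

**Lemma 3.**

(a) *Each edge changes exactly one coordinate of a system, and changes it along an edge. Parallel edges change the same coordinate.*

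(b) *If $S$ fills $\alpha$, then every edge that changes $\alpha$ is parallel to an edge of $S$.*

(c) *If $S$ fills coordinates $\alpha$ and $\beta$, possibly from different systems, then $\beta=\phi\alpha$ for an isomorphism $\phi$ between their ranges.*

*Proof.* (a) Let $x\lessdot x'$. Apply (1) with $i$ the last index where they differ and with $x_i\lessdot z\le x_i'$. The resulting point lies in $(x,x']$, so it equals $x'$.

In a square, the top and bottom therefore differ in one or two coordinates. In the first case, all four edges change that coordinate. In the second, the two middle elements are obtained by making one change each. In both cases opposite sides change the same coordinate.

(b) Let $\alpha=\alpha_i$. Starting at any $x$, raise coordinates $m,m-1,\dots,i+1$ in turn to $1$, one edge at a time. Then lower coordinates $1,\dots,i-1$ in turn to $0$. By (1), this path stays in $I$. It ends at $(0,\dots,0,x_i,1,\dots,1)$.

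Make these moves simultaneously at both ends of an edge that changes $\alpha$. Each move passes to the opposite side of a square. Hence any two edges lying over the same edge of $I_i$ are parallel, which proves (b).

(c) By (a) and (b), an edge changes $\alpha$ if and only if it changes $\beta$. The paths above join any two points with the same value of $\alpha$ without changing $\alpha$. So $\beta$ is constant on the fibres of $\alpha$, and we may take $\phi=\beta\circ(\alpha|_S)^{-1}$. ∎

In particular, an edge $f\lessdot g$ of $X^Y$ changes the value at exactly one $y\in Y$. We call $y$ its *position*, and we call the edge $[f(y),g(y)]$ of $X$ its *trace*.

## 4. Intervals in powers

### 4.1. Families and classes

A *family in $X$ over $Y$* is a prime interval $F=[f,g]$ of $X^Y$. Its *traces* are the traces of its edges. They are exactly the edges of the intervals $[f(y),g(y)]$.

Take the finest partition of the edges of $X$ such that the traces of each family in $X$, over any $Y$, lie in one block. Call the blocks *classes*. Each family then has a class, and its prime subintervals are families of the same class. Let $\mathcal T(c)$ be the set of isomorphism types of the families of class $c$.

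Parallel edges belong to the same class. Indeed, opposite sides of a square are the traces of a three-element chain that is an interval of $X^{\mathbf 2}$.

Now factor an interval $I$ of $X$ into primes. Each factor is isomorphic to a subinterval, which is a family over $\mathbf 1$. By Lemma 3(b), the edges changing that factor belong to one class. Thus, for each class $c$, we can write
$$I\cong I'\times I'', \tag{2}$$
where $I'$ is a possibly empty product of members of $\mathcal T(c)$, and the edges of $I$ in $c$ are exactly those that change $I'$.

### 4.2. Locally trivial maps

An order-preserving map $p:T\to K$ is *locally trivial* if, for all $s\le t$ in $T$, there are a poset $V$ and an isomorphism
$$[s,t]\cong[ps,pt]\times V$$
whose first component is $p$. Projections of products are locally trivial, and so are composites of locally trivial maps.

An edge of $T$ is *vertical* if $p$ collapses it. Otherwise it is *horizontal*, and $p$ maps it to an edge.

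**Lemma 4.** *Let $p:T\to K$ be locally trivial, and let $F=[f,g]$ be a family in $T$ over $Y$. Either all traces of $F$ are vertical, or all are horizontal and $x\mapsto p\circ x$ is an isomorphism of $F$ onto $[pf,pg]$. Consequently, each class of $T$ is entirely vertical or entirely horizontal, and $p$ maps each horizontal class into one class of $K$.*

*Proof.* For $a\in[f(y),g(y)]$, let $\rho_y(a)$ be the greatest element of $[f(y),a]$ lying over $pf(y)$. By local triviality it exists, and $(p,\rho_y)$ is an isomorphism
$$[f(y),g(y)]\cong[pf(y),pg(y)]\times\{a\in[f(y),g(y)]:pa=pf(y)\}.$$

Let $y\le y'$, and trivialize $[f(y),g(y')]$. In this trivialization, $\rho_y(k,v)=(pf(y),v)$ and $\rho_{y'}(k,v)=(pf(y'),v)$. So for $a\in[f(y),g(y)]$ and $a'\in[f(y'),g(y')]$,
$$a\le a'\iff pa\le pa'\ \text{ and }\ \rho_y(a)\le\rho_{y'}(a').$$
It follows that
$$F\cong[pf,pg]\times\{x\in F:px=pf\}.$$
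Since $F$ is prime, one factor is trivial. This proves the dichotomy. The last sentence of the lemma follows from the definition of classes. ∎

### 4.3. The structure theorem

Let $c$ be a class of $X$. A bounded prime $L$ is *regular for $c$* if the following holds. For every connected $T$, and every isomorphism from $L^T$ onto a family of class $c$ over a poset $Y$, there is a locally trivial map $p:T\to Y$ such that edges at position $t$ are sent to edges at position $p(t)$.

The isomorphism determines $p$. We call the maps $p$ that arise in this way the *$L$-presentations* of $c$.

**Proposition 5.** *For every class $c$, some member of $\mathcal T(c)$ is regular for $c$.*

*Proof.* Call a class $d$, in any poset, *small* if $\mathcal T(d)\subseteq\mathcal T(c)$. Call a member of $\mathcal T(c)$ *unsplittable* if every family of a small class isomorphic to it has all its edges at one position.

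The chain $\mathbf 2$ is unsplittable. Since $c$ is small, every unsplittable poset is isomorphic to an interval of $X$. We can therefore choose an unsplittable $L$ of greatest cardinality. We show that $L$ is regular. A *copy of $L$* will mean a subinterval isomorphic to $L$.

Let $\mathcal P$ consist of the finite products of members of $\mathcal T(c)$, including $\mathbf 1$. It is closed under subintervals. Every $I\in\mathcal P$ with $|I|>|L|$ has a coordinate system with at least two nonconstant coordinates, which we call a *splitting*:

- If $I$ is not prime, use its prime factorization.
- If $I$ is prime, it belongs to $\mathcal T(c)$ and is not unsplittable. Identify it with a family of a small class having edges at two or more positions, and use the evaluations.

The ranges of a splitting are isomorphic to proper subintervals of $I$, so they are smaller members of $\mathcal P$. Every copy of $L$ lies in one coordinate of the splitting, because $L$ is prime and unsplittable.

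**Step 1.** *Every $I\in\mathcal P$ has a coordinate system in which every copy of $L$ fills a coordinate.*

If $|I|\le|L|$, use the identity map. Otherwise take a splitting and refine each coordinate by induction.

Now let $d$ be a small class of a poset $X'$, and let $I$ be any interval of $X'$. Decompose $I$ as in (2) with respect to $d$, and refine the projection onto $I'$ by Step 1. In the resulting system, every copy of $L$ with edges in $d$ fills a coordinate. We call such a system *$d$-adapted*.

For a poset $S$ identified with $L^{\mathbf 2}=\{(z,z'):z\le z'\}$, write
$$S_1=\{(z,1):z\in L\},\qquad S_2=\{(0,z):z\in L\}.$$
Both are copies of $L$.

**Step 2.** *Let $S=[a,b]\cong L^{\mathbf 2}$ be a family of a small class $d$. Suppose that $S_1$ and $S_2$ lie at different positions $y$ and $y'$, respectively. Then $y<y'$. Moreover, $[a(y),b(y)]$ and $[a(y'),b(y')]$ fill the same coordinate in any $d$-adapted system on an interval containing both.*

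The maps $a$ and $b$ differ only at $y$ and $y'$. The point $e=(0,1)$ of $S$ is obtained from $a$ by raising its value at $y'$ to $b(y')$. Let $e'$ be obtained from $a$ by instead raising its value at $y$ to $b(y)$.

Suppose that $e'$ is order-preserving. Then $e'\in S\setminus\{a\}$, and $a$ is the only common lower bound of $e$ and $e'$ in $S$. This is impossible: any $(z,z')\ne(0,0)$ shares with $(0,1)$ the nonzero lower bound $(0,z')$.

So $e'$ is not order-preserving. As $a$ and $b$ agree off $\{y,y'\}$, this means that
$$y<y'\quad\text{and}\quad b(y)\not\le a(y').$$

Let the two intervals fill coordinates $\lambda$ and $\lambda'$. For every coordinate $\mu\ne\lambda$ of the system,
$$\mu(b(y))=\mu(a(y))\le\mu(a(y')).$$
If $\lambda\ne\lambda'$, then also $\lambda(b(y))\le\lambda(b(y'))=\lambda(a(y'))$. This would give $b(y)\le a(y')$. Hence $\lambda=\lambda'$.

For coordinates $\alpha,\beta$ of a bounded poset $I$ whose ranges are isomorphic to $L$, write $\alpha\trianglelefteq\beta$ if some isomorphism $\phi$ of the ranges satisfies
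$$\phi\alpha(x)\le\beta(x)\quad\text{for all }x\in I.$$

**Step 3.** *Let $I\in\mathcal P$, and let $S\cong L^{\mathbf 2}$ be a subinterval. If $S_1$ fills $\alpha$ and $S_2$ fills $\beta$, then $\alpha\trianglelefteq\beta$.*

By Lemma 3(c), it suffices to verify this for one such pair $\alpha,\beta$. We use induction on $|I|$. Since $|I|>|L|$, there is a splitting. If $S$ lies in one of its coordinates, apply Step 1 and the induction hypothesis to the range of that coordinate, and refine.

Otherwise, since $S$ is prime, the splitting identifies $I$ with a family $[f,g]$ of a small class $d$, and $S_1,S_2$ lie at different positions $y,y'$. By Step 2, $y<y'$, and the images of $S_1$ and $S_2$ fill one coordinate $\lambda$ of a $d$-adapted system on $[f(y),g(y')]$. Put
$$\alpha(x)=\lambda(x(y)),\qquad\beta(x)=\lambda(x(y')).$$
By restriction and refinement, these are coordinates of $I$. They are filled by $S_1$ and $S_2$, and $\alpha\le\beta$ pointwise.

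**Step 4.** *$L$ is regular for $c$.*

Identify $L^T$ with a family $F=[f,g]$ of class $c$ over $Y$. An element $x\in F$ then has two sets of coordinates: $x_u\in L$ for $u\in T$, and $x(y)\in X$ for $y\in Y$.

For $u\in T$, choose a copy $L_u$ of $L$ that fills $x\mapsto x_u$. It lies at one position $p(u)\in Y$. By Lemma 3(a,b), every edge that changes $x_u$ has position $p(u)$.

For a covering pair $u\lessdot u'$, consider the maps in $L^T$ that equal $1$ on $\{v:v>u,\ v\ne u'\}$ and $0$ on $\{v:v\not\ge u\}$. They form a subinterval $S(u,u')\cong L^{\mathbf 2}$ in which only $x_u$ and $x_{u'}$ vary. Step 2 gives $pu\le pu'$. So $p$ is order-preserving.

To prove local triviality, fix $s\le t$ in $T$. Put $J=[ps,pt]$, and take a $c$-adapted system on the interval $I=[f(ps),g(pt)]$ of $X$.

Let $\Lambda$ be the set of its coordinates with range isomorphic to $L$. The relation $\trianglelefteq$ on $\Lambda$ is reflexive and transitive. It is also antisymmetric: evaluating at the point whose coordinates before $i$ are $0$ and whose other coordinates are $1$ shows that $\alpha_i\trianglelefteq\alpha_j$ forces $i\le j$.

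For $j\in J$ and each coordinate $\lambda$ of the system, put $e_{j,\lambda}(x)=\lambda(x(j))$. By restriction and refinement, these maps, taken onto their images, belong to one coordinate system on $F$.

For $u\in p^{-1}(J)$, the image of $L_u$ under evaluation at $pu$ fills some $\lambda_u\in\Lambda$. By Lemma 3(c), there is an isomorphism $\phi_u$ from $L$ onto the range of $\lambda_u$ such that
$$e_{pu,\lambda_u}(x)=\phi_u(x_u)\qquad(x\in F). \tag{3}$$
Define
$$\eta:p^{-1}(J)\to J\times\Lambda,\qquad \eta(u)=(pu,\lambda_u).$$

*The map $\eta$ preserves order.* Since $p^{-1}(J)$ is convex in $T$, it suffices to consider $u\lessdot u'$. If $pu\ne pu'$, Step 2 applied to $S(u,u')$ gives $\lambda_u=\lambda_{u'}$. If $pu=pu'$, evaluation maps $S(u,u')$ isomorphically onto a subinterval of $I$ with edges in $c$. Step 3, applied in the factor $I'$ of (2), gives $\lambda_u\trianglelefteq\lambda_{u'}$.

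*The map $\eta$ reflects order.* If $\eta(u)\le\eta(u')$, then (3) shows that $x_u=1$ implies $x_{u'}=1$ for all $x\in L^T$. Taking $x$ to be $1$ on $\{v:v\ge u\}$ and $0$ elsewhere gives $u\le u'$.

*The image of $\eta$ is convex.* Suppose that $\eta(u)\le(j,\lambda)\le\eta(u')$. By (3), $e_{j,\lambda}(g)$ is the top and $e_{j,\lambda}(f)$ is the bottom of the range of $\lambda$. So some edge of $F$ changes $e_{j,\lambda}$. This edge changes some $x_v$ with $pv=j$, and hence it changes $e_{j,\lambda_v}$. Lemma 3(a) gives $\lambda=\lambda_v$, so $(j,\lambda)=\eta(v)$.

Therefore $\eta$ restricts to an isomorphism $[s,t]\cong J\times[\lambda_s,\lambda_t]$ with first component $p$. ∎

## 5. Weighted height

### 5.1. Types

List the bounded primes as $L_1,L_2,\dots$, in nondecreasing order of size. For a class $c$, put
$$\delta_i(c)=\begin{cases}0&\text{if }L_i\notin\mathcal T(c),\\ 1&\text{if }L_i\in\mathcal T(c)\text{ and }L_i\text{ is regular for }c,\\ 2&\text{otherwise.}\end{cases}$$
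By Proposition 5, there is a first $n$ with $\delta_n(c)=1$. Define the *type* of $c$ to be
$$\theta(c)=(\delta_1(c),\dots,\delta_n(c)),$$
and put $L(c)=L_n$. A *presentation* of $c$ will now mean an $L(c)$-presentation.

Let $\Theta$ be the set of all types, ordered lexicographically. No type is a proper initial segment of another. Hence $\delta_i(c')\le\delta_i(c)$ for all $i$ implies $\theta(c')\le\theta(c)$. Also, $\theta(c)$ determines $L(c)$.

The *rank* $r(c)$ is the greatest size of an interval of $X$ all of whose edges lie in $c$. Taking $T=\mathbf 1$ in the definition of regularity shows that presentations exist and that $|L(c)|\le r(c)$. Every presentation $p:T\to Y$ satisfies
$$|p^{-1}(y)|<r(c)\qquad(y\in Y). \tag{4}$$
Indeed, along a maximal chain of the corresponding family $[f,g]$, the value at $y$ increases at least $|p^{-1}(y)|$ times, and it stays in $[f(y),g(y)]$.

### 5.2. Weights

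For connected $Z$ and arbitrary $X$, let $X^{(Z)}$ be the union of the components of $X^Z$ that contain a constant map. A *counting functor* is an assignment
$$\Phi(X)=\prod_{i=1}^k\{\text{order-preserving maps }U_i\to X^{(Z_i)}\},$$
where the $U_i$ are fixed posets and the $Z_i$ are fixed connected posets.

Thus $\Phi(X)$ is a nonempty set of maps from the fixed finite set $\sum_iU_i\times Z_i$ to $X$. An order-preserving map $p$ induces a map $\Phi(p)$ by composition, and $\Phi(X\times X')=\Phi(X)\times\Phi(X')$. Fix a counting functor $\Phi$ for the rest of this section.

Define linearly ordered sets by $W_0=\varnothing$ and
$$W_{n+1}=\Theta\times\mathbb N[W_n]\times\mathbb Z_{>0},$$
with the lexicographic order. They form an increasing sequence of ordered sets. Their union $W$ satisfies
$$W=\Theta\times\Gamma,\qquad\text{where }\Gamma=\mathbb N[W]\times\mathbb Z_{>0}.$$
Make $\Gamma$ a monoid by $(\ell,\tau)(\ell',\tau')=(\ell+\ell',\tau\tau')$, and let it act on $W$ by $\gamma\cdot(\theta,\gamma')=(\theta,\gamma\gamma')$. The multiplication and the action are strictly increasing in both arguments. We extend the action additively to $\mathbb N[W]$.

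We assign a *weight* $w(c)\in W$ to every class, by induction on rank. An edge $\epsilon$ has the weight $w(\epsilon)$ of its class. The weight of a saturated chain is the multiset of the weights of its edges.

For a locally trivial map $p:T\to Y$, let

- $\ell(p)$ be the greatest weight of a saturated chain of $T$ contained in a fibre of $p$;
- $\tau(p)$ be the greatest size of a fibre of $\Phi(p):\Phi(T)\to\Phi(Y)$;
- $\nu(p)=(\ell(p),\tau(p))\in\Gamma$.

Define
$$w(c)=\bigl(\theta(c),\ \max\{\nu(p):p\text{ a presentation of }c\}\bigr). \tag{5}$$

To justify this, we show by induction on $r$ that the weights of all classes of rank at most $r$, in all posets, are defined and form a finite set.

Let $p:T\to Y$ be a presentation of such a class. By Lemma 4, the class of a vertical edge is entirely vertical. An interval with edges in that class lies in a fibre, so by (4) the class has rank less than $r$. Thus $\ell(p)$ is defined, and it is a multiset of fewer than $r$ elements from a fixed finite set. By (4), $\tau(p)\le r^{\sum_i|U_i||Z_i|}$. Finally, $|L(c)|\le r$ leaves finitely many possible types. So the maximum in (5) exists, and the induction is complete.

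For a connected poset $K$, define $\ell(K)$ and $\nu(K)$ using the map $K\to\mathbf 1$. Thus $\ell(K)$, the *weighted height* of $K$, is the greatest weight of a saturated chain in $K$, and
$$\nu(K)=(\ell(K),|\Phi(K)|).$$

**Lemma 6.**

(a) *Suppose that every family of class $c'$ is isomorphic, preserving positions, to a family of class $c$ over the same poset. Then $w(c')\le w(c)$.*

(b) *If $p$ is locally trivial and $\epsilon$ is horizontal, then $w(\epsilon)\le w(p\epsilon)$.*

(c) *An edge $\epsilon\times\{x'\}$ of $X\times X'$ has weight $w(\epsilon)$. Hence $\nu(X\times X')=\nu(X)\nu(X')$ for connected $X,X'$.*

*Proof.* (a) We have $\mathcal T(c')\subseteq\mathcal T(c)$, and regularity for $c$ implies regularity for $c'$. So $\theta(c')\le\theta(c)$. If the types are equal, every presentation of $c'$ is a presentation of $c$.

(b) This follows from (a) and Lemma 4.

(c) Apply (b) to the projection onto $X$. For the reverse inequality, the embedding $x\mapsto(x,x')$ carries families isomorphically to families, and hence classes into classes, so (a) applies. It follows that $\ell(X\times X')=\ell(X)+\ell(X')$. ∎

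The next lemma is the central estimate.

**Lemma 7.** *Let $K$ be connected, and let $\epsilon'$ be an edge of $X^K$ with trace $\epsilon$. Then*
$$w(\epsilon')\le\nu(K)\cdot w(\epsilon).$$
*Equality holds if $\epsilon'$ lies in the interval $\epsilon^K$.*

*Proof.* Let $c'$ and $c$ be the classes of $\epsilon'$ and $\epsilon$. Under the isomorphism $(X^K)^Y\cong X^{K\times Y}$, a family in $X^K$ over $Y$ is a family in $X$ over $K\times Y$. It follows that every edge of $c'$ has its trace in $c$, and that $\mathcal T(c')\subseteq\mathcal T(c)$. Composing with the projection $\pi_Y:K\times Y\to Y$ shows that regularity for $c$ implies regularity for $c'$. Hence $\theta(c')\le\theta(c)$.

*The upper bound.* The action of $\Gamma$ does not change types, so we may assume $\theta(c')=\theta(c)$. Then every presentation $p:T\to Y$ of $c'$ has the form $\pi_Yq$, where $q:T\to K\times Y$ is a presentation of $c$.

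Each fibre of $\Phi(p)$ is a union of $|\Phi(K)|$ fibres of $\Phi(q)$. Therefore
$$\tau(p)\le|\Phi(K)|\,\tau(q).$$

Next consider a saturated chain from $s$ to $t$ in a fibre of $p$, and write $[s,t]\cong[qs,qt]\times V$. The edges of the chain that are vertical for $q$ are parallel to the successive edges of a saturated chain in $\{qs\}\times V$. Their total weight is at most $\ell(q)$.

The remaining edges are horizontal for the locally trivial map $\pi_Kq:T\to K$, which sends them to the successive edges of a saturated chain in $K$. By Lemma 6(b), their total weight is at most $\ell(K)$. Therefore
$$\ell(p)\le\ell(K)+\ell(q).$$
So $\nu(p)\le\nu(K)\nu(q)$, which proves the upper bound.

*The equality.* Let $F$ be a family of class $c$ over $Y$. By (M), $F^K$ is prime, so it is a family in $X^K$ over $Y$. Its traces include all edges of $\epsilon_0^K$, for every trace $\epsilon_0$ of $F$. Consequently, the edges of all the intervals $\epsilon_0^K$ with $\epsilon_0\in c$ lie in a single class $c^*$, and every such $F^K$ has class $c^*$.

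The maps $K\to F$ that equal $0$ off a fixed maximal point of $K$ form a subinterval of $F^K$. It is isomorphic to $F$, preserving positions in $Y$. By Lemma 6(a), $\theta(c)\le\theta(c^*)$, and so the two types are equal.

Let $p:T\to Y$ be a presentation of $c$, arising from $L^T\cong F$. The isomorphism $L^{T\times K}\cong F^K$ shows that $p\pi_T:T\times K\to Y$ is a presentation of $c^*$. We have $\tau(p\pi_T)=|\Phi(K)|\tau(p)$. By Lemma 6(c), $\ell(p\pi_T)=\ell(K)+\ell(p)$. Hence $w(c^*)\ge\nu(K)\cdot w(c)$. ∎

**Proposition 8.** *For connected $X$ and $K$,*
$$\ell(X^{(K)})=|K|\,\bigl(\nu(K)\cdot\ell(X)\bigr). \tag{6}$$
*Every other component of $X^K$ has strictly smaller weighted height.*

*Proof.* Take a saturated chain in $X^K$ starting at $f$. The traces of its edges at position $k$ form a saturated chain in $X$ starting at $f(k)$. That chain has weight at most $\ell(X)$. The inequality is strict unless $f(k)$ is minimal, since otherwise the chain can be extended downward.

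By Lemma 7, the weight of the original chain is at most the right side of (6). Equality requires every $f(k)$ to be minimal. Since $K$ is connected, $f$ is then constant, and the chain lies in $X^{(K)}$.

To attain the bound, take a saturated chain of greatest weight in $X$, and replace each edge $\epsilon$ by a maximal chain of $\epsilon^K$. The latter has $|K|$ edges, each of weight $\nu(K)\cdot w(\epsilon)$. ∎

## 6. Breaking ties

We now choose counting functors that distinguish connected posets in a way compatible with $X\mapsto X^{(K)}$.

Let $\mathcal V$ be the real vector space with the primes as a basis. For connected $X$, let $[X]\in\mathcal V$ be its vector of prime multiplicities. By (H), the monoid algebra $R=\mathbb R[\mathcal K]$ is a polynomial ring, hence a domain. By (M), the rule $K[X]=[X^{(K)}]$ makes $\mathcal V$ a free $R$-module.

Each counting functor defines a linear functional on $\mathcal V$ by $[X]\mapsto\log|\Phi(X)|$. Let $\mathcal F$ be the set of these functionals. It is closed under addition. By (M), it is also closed under precomposition with the action of any $K\in\mathcal K$.

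**Lemma 9.** *If $\varphi(v)=0$ for all $\varphi\in\mathcal F$, then $v=0$.*

*Proof.* Write $v=\sum_{D\in\mathcal D}c_D[D]$, where $\mathcal D$ is a finite set of primes. Taking $k=1$ and $Z_1=\mathbf 1$ in the definition of a counting functor gives
$$\sum_Dc_D\log\hom(U,D)=0\quad\text{for every poset }U. \tag{7}$$
For integer coefficients, (L) would finish the proof. We reduce to that case.

Let $\zeta_X$ be the $0$–$1$ matrix of the order relation of $X$, and put $M_X=(\zeta_X\zeta_X^{\mathsf T})^N$. This matrix is invertible, since $\zeta_X$ is unitriangular along a linear extension. The entry $M_X(a,b)$ counts the order-preserving maps from the fence
$$q_0<p_1>q_1<\dots<p_N>q_N$$
to $X$ that send $q_0$ to $a$ and $q_N$ to $b$.

By connectedness, we can fix $N\ge1$ so that $M_D$ has positive entries for every $D\in\mathcal D$. The same then holds for every product $X$ of members of $\mathcal D$. Below, $X$ denotes such a product.

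Fix $U$. Form a poset $U_n$ by adding $n$ new points to $U$, and joining each of them to each point of $U$ by a separate copy of the fence. Then
$$\hom(U_n,X)=\sum_{s\in X^U}h_s^{\,n},\qquad h_s=\sum_{b\in X}\prod_{u\in U}M_X(s(u),b).$$
By Hölder's inequality, $h_s$ is at most the geometric mean of the values of $h$ at the constant maps with values $s(u)$, $u\in U$. The inequality is strict for nonconstant $s$, because distinct rows of $M_X$ are not proportional. So the maximum $H_X$ of the $h_s$ is attained $m_X$ times, where
$$1\le m_X\le|X|. \tag{8}$$

Put $g_X(n)=\hom(U_n,X)/(m_XH_X^n)$. This is a finite exponential sum $1+\sum_i b_i\beta_i^n$, with rational $b_i$ and $0<\beta_i<1$. Leading terms multiply, so $g_{X\times X'}=g_Xg_{X'}$. For large $n$, the logarithmic series gives an absolutely convergent expansion
$$\log g_X(n)=\sum_{0<\beta<1}a_{U,\beta}(X)\,\beta^n$$
with rational coefficients. Only finitely many bases $\beta$ occur above any positive bound, so the coefficients of such an expansion are unique.

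Apply (7) to $U_n$ and let $n\to\infty$. The terms affine in $n$ must cancel, and uniqueness then gives
$$\sum_Dc_D\,a_{U,\beta}(D)=0\quad\text{for all }U,\beta.$$
This homogeneous linear system has rational coefficients. If $v\ne0$, it has a nonzero integer solution. The positive and negative parts of that solution give products $X\not\cong X'$ such that, for every $U$, we have $g_X(n)=g_{X'}(n)$ for all large $n$.

The two finite exponential sums are then identical. Setting $n=0$ and using (8), we get
$$\frac1{|X'|}\le\frac{\hom(U,X)}{\hom(U,X')}\le|X|\quad\text{for every }U.$$
Replacing $U$ by a sum of $j$ copies of itself raises the ratio to the power $j$. So the ratio is always $1$, contradicting (L). ∎

**Lemma 10.** *There is a linear order $<_*$ on $\mathcal K$ such that:*

(a) *$X<_*X'$ implies $X^{(K)}<_*X'^{(K)}$ for every connected $K$;*

(b) *for every finite subset of $\mathcal K$, there is a counting functor $\Phi$ such that $|\Phi(\cdot)|$ is strictly increasing on that subset.*

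*Proof.* We use the standard maximal-cone argument. Let $R_+$ consist of the elements of $R$ with nonnegative coefficients. Call $P\subseteq\mathcal V$ *admissible* if
$$P+P\subseteq P,\qquad R_+P\subseteq P,\qquad P\cap-P=\{0\}.$$
By Lemma 9, the set $P_0=\{v:\varphi(v)\ge0\text{ for all }\varphi\in\mathcal F\}$ is admissible. By Zorn's lemma, it lies in a maximal admissible set $P$.

If $v\notin P$, then $P+R_+v$ fails the third condition. This gives a nonzero $r\in R_+$ with $rv\in-P$. If also $-v\notin P$, there is a nonzero $r'\in R_+$ with $r'v\in P$. Then $rr'v\in P\cap-P=\{0\}$, which is impossible for a nonzero element of a free module over a domain. Hence $P\cup-P=\mathcal V$.

Define $X<_*X'$ if $[X']-[X]\in P\setminus\{0\}$. This is a linear order, and it satisfies (a).

For (b), let $v_1,\dots,v_m\in P\setminus\{0\}$. We need a member of $\mathcal F$ that is positive on all of them. Consider the convex cone in $\mathbb R^m$ generated by the vectors $(\varphi(v_i))_i$ for $\varphi\in\mathcal F$.

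Suppose that it misses the open positive orthant. A separating hyperplane gives reals $r_i\ge0$, not all zero, with $\varphi(\sum_i r_iv_i)\le0$ for every $\varphi\in\mathcal F$. Then $-\sum_ir_iv_i\in P$. It follows that $-r_iv_i\in P$ for every $i$, a contradiction.

So some positive combination of members of $\mathcal F$ is positive on every $v_i$. Perturb its coefficients to positive rationals and clear denominators. The result belongs to $\mathcal F$. ∎

## 7. Proofs of the theorems

### Proof of Theorem 1

Write $\mathcal K$ as an increasing union of finite sets $\mathcal K_n$. Choose $\Phi_n$ for $\mathcal K_n$ by Lemma 10(b). Let $\ell_n$ and $\nu_n$ be the invariants of §5 defined from $\Phi_n$.

Fix a nonprincipal ultrafilter on $\mathbb N$. For connected $X,X'$, put
$$X\prec X'\iff\{n:\nu_n(X)<\nu_n(X')\}\text{ belongs to the ultrafilter}.$$
Any two distinct types are separated by $\nu_n$ for all large $n$. So this is a linear order on $\mathcal K$. It has the following properties, in which all posets are connected.

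1. $\mathbf 1$ is the least element, and $X\prec X'$ implies $X\times K\prec X'\times K$.
2. $X^{(K)}$ is the greatest component of $X^K$.
3. $X\prec X'$ implies $X^{(K)}\prec X'^{(K)}$.
4. If $X\not\cong\mathbf 1$ and $K_1,\dots,K_m\prec K$, where $m\ge0$, then $\prod_iX^{(K_i)}\prec X^{(K)}$.

Property 1 follows from Lemma 6(c) and the fact that $\ell_n(X)=0$ only for $X\cong\mathbf 1$. Property 2 follows from Proposition 8.

For property 3, take $n$ with $\nu_n(X)<\nu_n(X')$, so large that $\mathcal K_n$ contains $X$, $X'$, $X^{(K)}$ and $X'^{(K)}$. If $\ell_n(X)<\ell_n(X')$, then (6) gives $\ell_n(X^{(K)})<\ell_n(X'^{(K)})$.

Otherwise $\ell_n(X)=\ell_n(X')$ and $|\Phi_n(X)|<|\Phi_n(X')|$, so $X<_*X'$. Then (6) gives $\ell_n(X^{(K)})=\ell_n(X'^{(K)})$, and Lemma 10 gives $|\Phi_n(X^{(K)})|<|\Phi_n(X'^{(K)})|$. In both cases $\nu_n(X^{(K)})<\nu_n(X'^{(K)})$.

For property 4, take $n$ with $\nu_n(K_i)<\nu_n(K)$ for all $i$. Let $w$ be the greatest element of the nonempty multiset $\ell_n(X)$. By (6), $\ell_n(X^{(K)})$ contains $\nu_n(K)\cdot w$. This exceeds every element of
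$$\sum_i\ell_n(X^{(K_i)})=\ell_n\Bigl(\prod_iX^{(K_i)}\Bigr),$$
which proves property 4.

Now identify each poset with the multiset of its components, and extend $\prec$ by the multiset order. The antichains form an initial segment, since $\mathbf 1$ is least. Let $A\prec B$.

*Sums and products.* The multiset order gives $A+C\prec B+C$. Property 1 gives $A\times K\prec B\times K$ for connected $K$. Summing over the components of $C$ gives $A\times C\prec B\times C$.

For the remaining assertions, delete the common components of $A$ and $B$, with multiplicity. Let $A_1,\dots,A_m$ be the remaining components of $A$, where possibly $m=0$. Some remaining component $B_0$ of $B$ exceeds all the $A_i$.

*Monotonicity in the base.* For connected $K$, the operation $X\mapsto X^K$ preserves sums. By properties 2 and 3, the component $B_0^{(K)}$ of $B^K$ exceeds every component of every $A_i^K$. Hence $A^K\prec B^K$. Multiplying over the components $K$ of $C$ gives $A^C\prec B^C$.

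*Monotonicity in the exponent.* Suppose that $C$ is not an antichain. Its greatest component $X$ is then not $\mathbf 1$. By properties 1–3, the greatest component of $C^A$ is $\prod_KX^{(K)}$, where $K$ runs over the components of $A$. The same holds for $B$.

Property 4 gives $\prod_iX^{(A_i)}\prec X^{(B_0)}$. By property 1, this inequality persists when we insert the other factors coming from $B$ and restore the common factors. So the greatest component of $C^B$ exceeds that of $C^A$, and $C^A\prec C^B$. ∎

### Proof of Theorem 2

First, every subterm of $t$ that contains $x$ takes non-antichains to non-antichains. This follows by induction. A sum or product contains a copy of each argument, and a power contains a copy of its base. By hypothesis, the base of a power containing $x$ either contains $x$ or is a fixed non-antichain.

Let $A\prec B$. We prove by induction that $s(A)\prec s(B)$ for every subterm $s$ containing $x$. The case $s=x$ is trivial, and sums and products follow from Theorem 1. For $s=u^v$, we claim that
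$$u(A)^{v(A)}\preceq u(B)^{v(A)}\preceq u(B)^{v(B)}, \tag{9}$$
with at least one inequality strict.

By Theorem 1, the first inequality holds, and it is strict if $u$ contains $x$. If $v$ does not contain $x$, then $u$ does, and the second inequality is an equality. If $v$ contains $x$ and $u(B)$ is not an antichain, the second inequality is strict by Theorem 1.

In the remaining case, $v$ contains $x$ and $u(B)$ is an antichain. By hypothesis, $u$ contains $x$. So the first inequality is strict, and $B$ is an antichain by the first paragraph. Then $A$ is a smaller antichain, and hence a retract of $B$.

All three operations preserve retracts in each argument. So $v(A)$ is a retract of $v(B)$, and it has no more components than $v(B)$. The last two terms of (9) are therefore antichains whose sizes are in the required order. This proves (9) and completes the induction.

Since $\prec$ is linear, nonisomorphic posets $A$ and $B$ have nonisomorphic values $t(A)$ and $t(B)$. ∎

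## References

1. G. Birkhoff, *An extended arithmetic*, Duke Math. J. **3** (1937), 311–316; *Generalized arithmetic*, Duke Math. J. **9** (1942), 283–302.
2. D. Duffus, *Powers of ordered sets*, Order **1** (1984), 83–92.
3. D. Duffus and R. Wille, *A theorem on partially ordered sets of order-preserving mappings*, Proc. Amer. Math. Soc. **76** (1979), 14–16.
4. J. D. Farley, *Does the endomorphism poset $P^P$ determine whether a finite poset $P$ is connected? An issue Duffus raised in 1978*, Math. Bohem. **148** (2023), 435–446.
5. J. D. Farley and G. Grätzer, *The $A^A$ problem for finite ordered sets*, arXiv:2610.20817 (2026).
6. G. Grätzer, *Generalizing the $A^A$ problem for finite ordered sets*, arXiv:2610.03986 (2026).
7. G. Grätzer, *Two short proofs of the $A^A$ theorem*, arXiv:2610.20802 (2026).
8. J. Hashimoto, *On direct product decomposition of partially ordered sets*, Ann. of Math. **54** (1951), 315–318.
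9. L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. **18** (1967), 321–328.
10. R. McKenzie, *Arithmetic of finite ordered sets: cancellation of exponents, II*, Order **17** (2000).
11. R. McKenzie, *The zig-zag property and exponential cancellation of ordered sets*, Order **20** (2003), 185–221.
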